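# Covering the Equilibrium Is Enough: Minimax Rates for Offline Learning in KL-Regularized Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Offline learning in games is generally thought to require *unilateral coverage*: the data must cover every deviation of each player from equilibrium. We show that this is unnecessary in the standard model of Nash learning from human feedback, a KL-regularized zero-sum game whose two actions are logged independently. Suppose only that each logging policy covers the corresponding equilibrium policy with density ratio $C$. For a payoff class $\mathcal G$, $n$ samples and large inverse temperature $\eta$, the minimax duality gap is

$$\Theta\Big(\min\Big\{1,\ \eta\sqrt t,\ \frac{\eta^3}{\log\eta}\,t\Big\}\Big),\qquad t=\frac{C^2\log|\mathcal G|}{n}.$$

On data from the reference policy, this rate is attained by least squares followed by a sampling procedure whose cost is independent of the number of actions. The phenomenon disappears with correlated logging, general-sum payoffs or two-step games. For those settings we prove fast rates under unilateral coverage with the optimal, linear dependence on $\eta$. We also show that the usual plug-in equilibrium is suboptimal by a factor $\widetilde\Theta(\eta)$.

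## 1. Setting and previous results

We use the model of Zhang, Chen and Jiang [1]. A context $x$ is drawn from an unknown law $\rho$ on a countable set. The two players have finite action sets and full-support reference policies $p^0,q^0$. Payoffs $g(x,a,b)$ lie in $[-1,1]$. We usually suppress $x$ and extend $g$ bilinearly. The regularized game

$$J_g(p,q)=g(p,q)-\eta^{-1}\mathrm{KL}(p\|p^0)+\eta^{-1}\mathrm{KL}(q\|q^0)$$

has a unique saddle point $(p^g,q^g)$ at each context.

The true payoff $g^*$ lies in a known finite class $\mathcal G$. Write $J$, $(p^*,q^*)$ and $J^*$ for its objective, saddle point and value. The loss of a policy pair is

$$\mathrm{Gap}(p,q)=\mathbb E_x\,\mathrm{gap}_x(p,q),\qquad \mathrm{gap}_x(p,q)=\max_{p'}J(p',q)-\min_{q'}J(p,q').$$

The data are $n$ i.i.d. tuples $(x,a,b,y)$. As in [1], the actions $a\sim\mu_1(\cdot|x)$ and $b\sim\mu_2(\cdot|x)$ are independent given $x$. The noise $y-g^*(x,a,b)$ is conditionally centered and 1-sub-Gaussian. Preference learning [2] is the case of skew-symmetric $g^*$ and labels $y=\pm1$.

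Throughout, $L=\log(8|\mathcal G|/\delta)$, the norm $\|\cdot\|_\mu$ is the $L^2$ norm under the data law, and $\lesssim$ hides universal constants.

**Unilateral coverage.** The coefficient used in [1] is

$$C_{\rm uni}=\max_i\sup_{\pi_i}\ \mathbb E_{z\sim\rho\times\pi_i\times\pi^*_{-i}}\ \sup_{g,g'\in\mathcal G}\frac{(g-g')^2(z)}{\|g-g'\|_\mu^2},$$

where $\pi^*$ is the equilibrium and $0/0=0$. For a tabular class it is at least the number of actions. For a language model, that number is exponential in the response length.

The best previous results are the following.

* **Zero-sum games.** Under unilateral coverage, Ye et al. [3] obtained a rate of order $n^{-1/2}$. Zhang, Chen and Jiang [1] proved $O((\eta+\eta^3)C_{\rm uni}L/n)$ for the *plug-in* learner, which outputs the equilibrium of the least-squares estimate.
* **Markov and general-sum games.** Chen et al. [4] obtained $\widetilde O(\eta H^5C_{\rm uni}/n)$ for zero-sum Markov games of horizon $H$, under a condition that forces $\eta\le1/(4H^2)$. For $m$-player general-sum games, Chen and Zhang [5] obtained a $1/n$ rate with a factor $\eta e^{m\eta}$, assuming coverage of all deviations from the reference policy.
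* **Weaker coverage.** Covering the equilibrium alone is insufficient in unregularized zero-sum games (Cui and Du [6]), even skew-symmetric ones (Huang et al. [7, Theorem 7.1]). Regularized games can be learned from reference data at a cost exponential in $\eta$ [8]. With a single player, covering the optimal policy suffices for a fast rate [9].

We know of no previous bound on the full duality gap that is polynomial in $\eta$ and requires coverage of the equilibrium only.

## 2. Results

We say that **equilibrium coverage** $\mathrm{EC}(C)$ holds if, pointwise,

$$p^*\le C\mu_1\qquad\text{and}\qquad q^*\le C\mu_2.$$

This is single-policy concentrability. It says nothing about deviations, and it can hold with $C=1$ while $C_{\rm uni}$ is arbitrarily large. For $\eta\ge2$, put

$$R_\eta(t)=\min\{1,\ \eta\sqrt t,\ \eta^3t/\log\eta\}.$$

### Equilibrium coverage suffices

**Theorem 1 (upper bound).** There is a learner, not given $\rho,\mu_1,\mu_2$ or $C$, with the following guarantee. If $\mathrm{EC}(C)$ holds and $\eta\ge2$, then with probability at least $1-\delta$,

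$$\mathrm{Gap}\lesssim R_\eta(C^2L/n).$$

For $\eta<2$ the bound is $\eta C^2L/n$.

**Theorem 2 (matching lower bound).** There is a universal $\eta_0$ such that the following holds for all $\eta\ge\eta_0$, $2\le C\le e^{\eta/4}$ and integers $d,n\ge1$. There is a class of $2^d$ skew-symmetric games with $\pm1$ labels and $\mu_1=\mu_2=p^0=q^0$, all satisfying $\mathrm{EC}(C)$. For every learner, some game in the class gives

$$\mathrm{Gap}\gtrsim R_\eta(C^2d/n)$$

with probability at least $1/8$. The learner may know $\rho$, $\mu_1$, $\mu_2$ and $C$.

An exponential limit on $C$ is unavoidable, because reference data always satisfy $\mathrm{EC}(e^{2\eta})$. In the range of Theorem 2, the minimax sample complexity for a small gap $\varepsilon$ at constant confidence is therefore

$$\Theta\Big(C^2\log|\mathcal G|\cdot\min\Big\{\frac{\eta^2}{\varepsilon^2},\ \frac{\eta^3}{\varepsilon\log\eta}\Big\}\Big).$$

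### An efficient learner

Suppose $\mu_1=p^0$ and $\mu_2=q^0$. Fix $C\ge1$, put $N=n^2$, and let $\hat g$ be the least-squares estimate. At a context $x$, **capped play** proceeds as follows.

1. Draw $a_1,\dots,a_N\sim p^0$ and $b_1,\dots,b_N\sim q^0$ independently.
2. Form the $\eta$-regularized game with payoff matrix $\hat g(a_j,b_k)$ and uniform references. Restrict both players to $K=\{u\in\Delta_N:\max_j u_j\le8C/N\}$.
3. Compute $\hat u,\hat v\in K$ that are $1/n$-best responses to each other within $K$. Player 1 plays $a_j$ with probability $\hat u_j$, and player 2 plays $b_k$ with probability $\hat v_k$.

The learned policies $\bar p,\bar q$ are the marginal laws of the two actions. Step 3 is a convex–concave problem of size polynomial in $n$. The procedure uses no bonuses or confidence sets, and it never enumerates the actions.

**Theorem 3.** Let $\eta\ge2$, $\mu_1=p^0$ and $\mu_2=q^0$. With no coverage assumption, with probability at least $1-\delta$,

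$$\mathrm{Gap}(\bar p,\bar q)\lesssim R_\eta(C^2L/n)+\eta\,\tau_C,$$

where

$$\tau_C=\mathbb E_x\big[p^*\{a:p^*(a)>Cp^0(a)\}+q^*\{b:q^*(b)>Cq^0(b)\}\big].$$

Under $\mathrm{EC}(C)$ we have $\tau_C=0$, so capped play is minimax optimal.

Coverage on average also suffices. If $\mathbb E_x[\mathbb E_{p^*}(p^*/p^0)+\mathbb E_{q^*}(q^*/q^0)]\le\chi$, then $\tau_C\le\chi/C$ by Markov's inequality. Taking $C\asymp\eta\chi/\varepsilon$ gives gap $\varepsilon$ from $O(\eta^4\chi^2L/\varepsilon^4)$ samples.

### The limits of equilibrium coverage

**Proposition 4.** Consider any one of these settings:

* (a) zero-sum games with correlated logging;
* (b) two-player general-sum games with independent logging;
* (c) two-step zero-sum Markov games with independent logging.

For all large $\eta$ there are two instances, each with an equilibrium covered with constant density ratio, such that every learner with $n\le e^{\eta/4}$ samples has expected gap $\gtrsim1$ on one of them.

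### Optimal dependence on $\eta$ under unilateral coverage

In an $m$-player game, player $i$ has payoff $g_i^*\in\mathcal G$, observed with noise as above, and pays its own KL cost. The gap is the sum of the players' best unilateral improvements. For zero-sum games this is the duality gap.

**Theorem 5.** Allow arbitrary, possibly correlated, logging.

**(a)** In $m$-player general-sum games, some learner achieves, with probability at least $1-\delta$,

$$\mathrm{Gap}\lesssim m\min\{\eta t,\sqrt t\},\qquad t=C_{\rm uni}(L+\log m)/n.$$

Here $C_{\rm uni}$ may refer to any equilibrium. For $1\le C_{\rm uni}\le n$, the dependence on $\eta$, $C_{\rm uni}$ and $n$ is optimal.

**(b)** In zero-sum games, the plug-in learner has $\mathrm{Gap}\lesssim(\eta+\eta^2)C_{\rm uni}L/n$ with probability at least $1-\delta$. For large $\eta$ and $n\ge\eta^2$, there is an instance with $|\mathcal G|=2$, independent logging and $C_{\rm uni}\le4$ on which its expected gap is $\gtrsim\eta^2/(n\log^2\eta)$.

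**Theorem 6.** Consider $m$-player Markov games of horizon $H$, with a realizable finite model class $\mathcal M$ and unilateral concentrability $C_{\rm uni}$ as defined in Section 9. For every $\eta>0$, some learner achieves, with probability at least $1-\delta$,

$$\mathrm{Gap}\lesssim m\,\eta H^4C_{\rm uni}\log(|\mathcal M|/\delta)/n.$$

Theorem 6 is model-based, whereas [4] is value-based, and we do not claim that $H^4$ is optimal. We make no claim of computational efficiency in Theorems 1, 5(a) and 6.

### Main idea and credit

Independent logging has a useful consequence: if $p$ and $q$ are each covered, then so is $p\times q$. We can therefore learn a pair that no *covered* opponent can exploit. The key step, Lemma 7, shows that in a regularized zero-sum game such a pair also withstands every *uncovered* opponent, at a cost of a factor $\eta^2/\log\eta$.

Several ingredients have precedents. Competing against opponents with bounded density ratio appears in [7], where the remaining opponents contribute an additive term. Inference-time Nash alignment from reference samples is studied in [10], under a stronger coverage condition. The quadratic bound (6) below appears in [5]. Minimizing an upper confidence bound on the gap appears in [11].

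## 3. Lemmas

Fix a context. If $\pi\propto p^0e^{\eta z}$, the Gibbs identity states that for every $p$,

$$\langle p,z\rangle-\eta^{-1}\mathrm{KL}(p\|p^0)=\langle\pi,z\rangle-\eta^{-1}\mathrm{KL}(\pi\|p^0)-\eta^{-1}\mathrm{KL}(p\|\pi).\tag{1}$$

Bilinearity gives $J(p,q)=J(p,q^*)+J(p^*,q)-J^*+g^*(p-p^*,q-q^*)$. Applying (1) to both players yields

$$J(p,q)=J^*+g^*(p-p^*,q-q^*)-\eta^{-1}\mathrm{KL}(p\|p^*)+\eta^{-1}\mathrm{KL}(q\|q^*).\tag{2}$$

Define the **local gap** of a pair $(\hat p,\hat q)$ by

$$\gamma=\max\{J(p,\hat q)-J(\hat p,q):\ p\le2p^*,\ q\le2q^*\}\ge0.$$

Put $\ell=\log(2+\eta)$ and

$$\Psi(\gamma)=\gamma+\min\{\sqrt{\eta\gamma},\ \eta^2\gamma/\ell\}.$$

The function $\Psi$ is increasing, concave and subadditive. For $\eta\ge2$ we have $\min\{1,\Psi(\eta t)\}\asymp R_\eta(t)$. For $\eta<2$ we have $\Psi(\gamma)\lesssim\gamma$.

**Lemma 7 (local to global).** Every pair satisfies

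$$\|\hat p-p^*\|_1,\ \|\hat q-q^*\|_1\le\sqrt{2\eta\gamma},\qquad \mathrm{gap}_x(\hat p,\hat q)\lesssim\Psi(\gamma).$$

*Proof.* Let $F(p)=J(p,\hat q)-J^*$, let $p^\dagger$ maximize $F$, and put $r=\|\hat q-q^*\|_1$. By symmetry it suffices to bound $r$ and $F(p^\dagger)$.

Since $J(\hat p,q^*)\le J^*$, we have $F(p)\le\gamma$ whenever $p\le2p^*$. In particular,

$$0\le F(p^*)=\eta^{-1}\mathrm{KL}(\hat q\|q^*)\le\gamma.$$

Pinsker's inequality gives $r^2\le2\eta\gamma$. By (2),

$$F(p^\dagger)\le\gamma+2r\le\gamma+2\sqrt{2\eta\gamma}.\tag{3}$$

Also by (2), $p^\dagger\propto p^*\exp(\eta g^*(\cdot,\hat q-q^*))$, so $p^\dagger\le e^{2\eta r}p^*$. Put $\lambda=e^{-2\eta r}$. The mixture $\lambda p^\dagger+(1-\lambda)p^*$ is at most $2p^*$, so concavity of $F$ gives

$$\gamma\ge\lambda F(p^\dagger)+(1-\lambda)F(p^*)\ge\lambda F(p^\dagger).$$

If $2\eta r\le\ell$, it follows that $F(p^\dagger)\le(2+\eta)\gamma$. Otherwise $2r\le4\eta r^2/\ell\le8\eta^2\gamma/\ell$, and we use the first inequality in (3). In both cases $F(p^\dagger)\lesssim(1+\eta^2/\ell)\gamma$. Together with (3), this proves the lemma. ∎

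Write $\mathrm{Hel}(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\mathrm{TV}^2\le\mathrm{Hel}\le\mathrm{KL}$.

**Lemma 8 (change of measure).**

(i) For bounded $Z$,
$$\mathbb E_PZ-\mathbb E_QZ-\eta^{-1}\mathrm{KL}(P\|Q)\le\tfrac\eta2(\mathbb E_PZ^2+\mathbb E_QZ^2).$$

(ii) Let $\Phi(s)=s+s^2$. If $0\le\phi\le1$, then
$$\Phi(\mathbb E_P\phi)\le\mathbb E_Q\Phi(\phi)+12\,\mathrm{Hel}(P,Q).$$

*Proof.* Identify the measures with their densities, and put $D=\mathrm{Hel}(P,Q)$. For (i), integrate

$$(P-Q)Z\le\eta^{-1}(\sqrt P-\sqrt Q)^2+\tfrac\eta4(\sqrt P+\sqrt Q)^2Z^2.$$

For (ii), let $s=\mathbb E_P\phi$, $Z=\phi-s$ and $v=\mathbb E_QZ^2$. Then $\mathbb E_PZ=0$ and $|Z|\le1$. The identity $P-Q=2\sqrt Q(\sqrt P-\sqrt Q)+(\sqrt P-\sqrt Q)^2$ gives $|\mathbb E_QZ|\le2\sqrt{Dv}+D$. Hence

$$\mathbb E_Q\Phi(\phi)-\Phi(s)=(1+2s)\mathbb E_QZ+v\ge v-6\sqrt{Dv}-3D\ge-12D.\qquad∎$$

**Lemma 9 (restricted gap).** Let $K_1,K_2$ be convex sets of distributions. Suppose $\hat p\in K_1$ and $\hat q\in K_2$ are $\zeta$-best responses to each other for $J_{\hat g}$ within these sets. Put $W(p,q)=\mathbb E_{p\times q}(g-\hat g)^2$. Then for all $p\in K_1$ and $q\in K_2$,

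$$J_g(p,\hat q)-J_g(\hat p,q)\le4\zeta+\eta\,[W(p,\hat q)+W(\hat p,q)+2W(\hat p,\hat q)].$$

*Proof.* Let $p'=(p+\hat p)/2\in K_1$ and $D=\mathrm{KL}(p\|p')+\mathrm{KL}(\hat p\|p')$. Then

$$J_{\hat g}(p,\hat q)+J_{\hat g}(\hat p,\hat q)+D/\eta=2J_{\hat g}(p',\hat q)\le2J_{\hat g}(\hat p,\hat q)+2\zeta.$$

Put $Z=(g-\hat g)(\cdot,\hat q)$. Two applications of Lemma 8(i) give

$$\begin{aligned}J_g(p,\hat q)-J_g(\hat p,\hat q)&\le2\zeta+\langle p-p',Z\rangle+\langle\hat p-p',-Z\rangle-D/\eta\\&\le2\zeta+\eta(\mathbb E_pZ^2+\mathbb E_{\hat p}Z^2).\end{aligned}$$

Apply Jensen's inequality to $Z^2$, and add the corresponding bound for player 2. ∎

We use the multiplicative Chernoff bound in the following form. There is a universal $c_0$ such that, with $\epsilon_n=c_0L/n$, the mean $\bar X$ of $n$ i.i.d. variables in $[0,4]$ satisfies

$$\frac12\le\frac{\bar X+\epsilon_n}{\mathbb EX+\epsilon_n}\le2\tag{4}$$

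except with probability $e^{-5L}$.

Let $S(g)$ be the sum of squared residuals, and let $\mathcal V=\{g\in\mathcal G:S(g)\le\min S+4L\}$. The next lemma is standard and holds for any logging law.

**Lemma 10.** With probability at least $1-\delta/2$, we have $g^*\in\mathcal V$ and $\|g-g^*\|_\mu^2\lesssim L/n$ for all $g\in\mathcal V$.

*Proof.* Let $f_j$ be the value of $g-g^*$ at sample $j$, and let $\xi_j$ be the noise. We have $\mathbb E\exp(\frac12\sum\xi_jf_j-\frac18\sum f_j^2)\le1$. So, except with probability $\delta/8$, every $g$ satisfies

$$S(g)-S(g^*)=\sum f_j^2-2\sum\xi_jf_j\ge\tfrac12\sum f_j^2-4L.$$

Thus $g^*\in\mathcal V$, and $\sum f_j^2\le16L$ for $g\in\mathcal V$. Now apply (4) to each $g$. ∎

Finally, note a crude bound. If each player's KL cost $\eta^{-1}\mathrm{KL}$ is at most 3, then $\mathrm{gap}_x\le8$. This holds for every $(p^g,q^g)$, by comparing each policy with its reference.

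## 4. Proof of Theorem 1

The learner selects, among the plausible payoffs, the one whose own equilibrium looks best covered.

Let $\mathcal P=\{p^g:g\in\mathcal G\}\cup\{\mu_1\}$ and $\mathcal Q=\{q^g:g\in\mathcal G\}\cup\{\mu_2\}$, treating $\mu_1,\mu_2$ as separate symbols. For $f\in\mathcal G-\mathcal G$, $p\in\mathcal P$ and $q\in\mathcal Q$, define

$$w_f(p,q)=\epsilon_n+\mathbb E_x\mathbb E_{p\times q}f^2,\qquad \hat w_f(p,q)=\epsilon_n+\frac1n\sum_{j=1}^n\mathbb E_{p\times q}f^2(x_j,\cdot,\cdot).$$

In the $j$th summand of $\hat w_f$, the symbol $\mu_1$ means the point mass at the logged action $a_j$, and $\mu_2$ means the point mass at $b_j$. Thus $\hat w_f$ is computable from the data. It is unbiased for $w_f$. For the pair $(\mu_1,\mu_2)$, this uses independence of the logged actions.

There are at most $4|\mathcal G|^4$ triples $(f,p,q)$. By (4), with probability at least $1-\delta$, the conclusions of Lemma 10 hold and all ratios $\hat w_f/w_f$ lie in $[1/2,2]$. We work on this event.

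Define the score

$$s(g)=\max_{f,p,q}\ \max\Big\{\frac{\hat w_f(p^g,q)}{\hat w_f(\mu_1,q)},\ \frac{\hat w_f(p,q^g)}{\hat w_f(p,\mu_2)}\Big\}.$$

The learner picks $\hat g\in\arg\min_{\mathcal V}s$ and outputs $(\hat p,\hat q)=(p^{\hat g},q^{\hat g})$.

By $\mathrm{EC}(C)$ we have $s(g^*)\le4C$, and so $s(\hat g)\le4C$. Take $f=g^*-\hat g$. For $p\in\{p^*,\hat p\}$ and $q\in\{q^*,\hat q\}$, change one player's policy at a time:

$$w_f(p,q)\le2\hat w_f(p,q)\le8C\,\hat w_f(\mu_1,q)\le32C^2\,\hat w_f(\mu_1,\mu_2)\lesssim C^2L/n.$$

Apply Lemma 9 on the full simplices with $\zeta=0$ and $g=g^*$. The local gap at $x$ satisfies

$$\gamma_x\le2\eta\,[W(p^*,\hat q)+W(\hat p,q^*)+W(\hat p,\hat q)].$$

Hence $\mathbb E_x\gamma_x\lesssim\eta C^2L/n$. Lemma 7 and Jensen's inequality give $\mathrm{Gap}\lesssim\Psi(\eta C^2L/n)$. Since also $\mathrm{Gap}\le8$, the theorem follows. ∎

## 5. Proof of Theorem 2

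In the construction, a payoff change of order $\theta/\eta$ moves the equilibrium by $\theta$. A rarely logged action $\diamond$ then punishes any policy that moves the wrong way.

Put

$$\kappa=\frac3{2C},\qquad\lambda=\eta^{-4},\qquad\theta_0=\frac{160\log\eta}{\eta}.$$

Take $\eta_0$ large enough that $\theta_0\le1/2$, and fix $\theta\in[\theta_0,1/2]$.

**Two games.** The actions are $0$ and the elements of $B=\{+,-,\diamond\}$. For $\sigma=\pm1$, define laws on $B$ by

$$\nu=\Big(\tfrac{1-\lambda}2,\tfrac{1-\lambda}2,\lambda\Big),\qquad \nu_\sigma=\Big(\tfrac{(1-\lambda)(1+\sigma\theta)}2,\tfrac{(1-\lambda)(1-\sigma\theta)}2,\lambda\Big).$$

All reference and logging policies equal $\mu=(1-\kappa)\delta_0+\kappa\nu$.

The number $k=\mathrm{KL}(\nu_\sigma\|\nu)\le1$ does not depend on $\sigma$. Define $\beta$ by

$$\frac\beta{1-\beta}=\frac\kappa{1-\kappa}\,e^{\eta/2-k}.$$

Since $\kappa\ge e^{-\eta/4}$, we have $\beta\ge1/2$. Let $u_\sigma=(\eta\beta)^{-1}\log(\nu_\sigma/\nu)$. Its oscillation is at most $\frac2\eta\log\frac{1+\theta}{1-\theta}\le5\theta/\eta$.

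Let $A_\sigma$ be the skew-symmetric matrix on $B$ with

$$A_\sigma(+,-)=-\sigma\lambda,\qquad A_\sigma(-,\diamond)=-\sigma\nu_\sigma(+),\qquad A_\sigma(\diamond,+)=-\sigma\nu_\sigma(-).$$

Direct multiplication gives $A_\sigma\nu_\sigma=0$. Set $g_\sigma(0,0)=0$ and, for $a,b\in B$,

$$g_\sigma(a,b)=u_\sigma(a)-u_\sigma(b)+A_\sigma(a,b),\qquad g_\sigma(a,0)=-g_\sigma(0,a)=\tfrac12.$$

Then $g_\sigma$ is skew-symmetric and $|g_\sigma|\le4/5$.

**Equilibrium and coverage.** Let $\pi_\sigma=(1-\beta)\delta_0+\beta\nu_\sigma$. For $a\in B$,

$$\eta g_\sigma(a,\pi_\sigma)=\frac{\eta(1-\beta)}2+\log\frac{\nu_\sigma(a)}{\nu(a)}-k,\qquad \eta g_\sigma(0,\pi_\sigma)=-\frac{\eta\beta}2.$$

By the definition of $\beta$, it follows that $\pi_\sigma\propto\mu\exp(\eta g_\sigma(\cdot,\pi_\sigma))$. So $(\pi_\sigma,\pi_\sigma)$ is the equilibrium, and the value is 0. Moreover,

$$\pi_\sigma/\mu\le\max\{3/(2\kappa),\,2\}=C.$$

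**No policy is good in both games.** Let $e_\sigma(q)=\max_pJ_{g_\sigma}(p,q)\ge0$. This is a lower bound on the gap of any pair whose second policy is $q$. We claim that

$$e_+(q)+e_-(q)\ge\theta/16\quad\text{for every }q.\tag{5}$$

For $a\in B$ we have $\mathrm{KL}(\delta_a\|\mu)\le\log(1/(\kappa\lambda))$. Data processing on the partition $\{0\},B$ gives

$$\mathrm{KL}(q\|\mu)\ge(1-q_0)\log(1/\kappa)-\log2.$$

Extend $A_\sigma$ by zero outside $B\times B$. Using $\log(1/\kappa)\le\eta/4$, we obtain

$$e_\sigma(q)\ge\frac{q_0}4+A_\sigma(a,q)-\frac{5\theta+\log(2/\lambda)}\eta\ge\frac{q_0}4+A_\sigma(a,q)-\frac\theta{32}.$$

If $q_\diamond\le3/4$, take $a=\diamond$. Since

$$A_\sigma(\diamond,q)=\tfrac{1-\lambda}2\big[\theta(q_++q_-)-\sigma(q_+-q_-)\big],$$

we get

$$e_++e_-\ge\frac{q_0}2+(1-\lambda)\theta(q_++q_-)-\frac\theta{16}\ge\frac\theta2(1-q_\diamond)-\frac\theta{16}\ge\frac\theta{16}.$$

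If $q_\diamond>3/4$, take $\sigma=+1$ and $a=+$. Then $A_+(+,q)\ge\frac3{16}(1-\lambda)-\lambda\ge\frac18$, so $e_+\ge\theta/16$. This proves (5).

**Information.** The difference $g_+-g_-$ is nonzero in only two places.

* On the pairs $(+,-)$ and $(-,+)$ it has size at most $12\theta/\eta$. These pairs have total probability at most $\kappa^2/2$.
* On pairs in $B^2$ containing $\diamond$ it has size at most 2. These pairs have total probability at most $2\kappa^2\lambda$.

Two $\pm1$ variables with means $s,s'\in[-4/5,4/5]$ have $\mathrm{KL}\le(s-s')^2/(1-s'^2)\le3(s-s')^2$. Since $\lambda\le\theta^2/\eta^2$, one observation carries KL divergence at most

$$3\kappa^2(72\theta^2/\eta^2+8\lambda)\le\frac{540\,\theta^2}{C^2\eta^2}.$$

**Assouad's argument.** Take $d$ contexts of probability $\alpha/d$ each, and give each its own sign $\sigma_x$. One further context has probability $1-\alpha$ and zero payoff.

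Put $t=C^2d/n$ and $v=\eta\sqrt{t/1080}$. Let $\theta$ be the point of $[\theta_0,1/2]$ nearest to $v$, and let $\alpha=\min\{1,v^2/\theta^2\}$. Then

$$\alpha\theta=\min\{1/2,\ v,\ v^2/\theta_0\}\asymp R_\eta(t).$$

Flipping one sign changes the data law by KL divergence at most $540\alpha\theta^2/(\eta^2t)\le1/2$, hence by total variation at most $1/2$.

Let $\hat q$ be the learner's second policy, and set

$$X=\frac\alpha d\sum_{x=1}^d\min\{e_{\sigma_x}(\hat q_x),\ \theta/16\}\le\mathrm{Gap}.$$

Inequality (5) remains true after this truncation. Under uniformly random signs, each summand therefore has mean at least $\frac12(1-\frac12)\frac\theta{16}$. So $\mathbb EX\ge\alpha\theta/64$.

Since $X\le\alpha\theta/16$, it follows that $\mathbb P(X\ge\alpha\theta/128)\ge1/8$. The same then holds for some fixed sign vector. ∎

## 6. Proof of Theorem 3

Fix $\hat g$ and a context $x$. Let $w_x=\mathbb E_{p^0\times q^0}(g^*-\hat g)^2$, and let $U$ be the uniform law on $N$ points. Let $J^N$ be the regularized game on the sampled actions with the *true* payoff.

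**Step 1: covered opponents.** We show that all $p\le4Cp^0$ and $q\le4Cq^0$ satisfy

$$J(p,\bar q)-J(\bar p,q)\le\beta_x:=c\,(\eta C^2w_x+C/n)$$

for a universal $c$. Expectations in this step are over the sampled actions.

Let $\omega_j=p(a_j)/p^0(a_j)$, and let $\bar\omega$ be their average. Then $\mathbb E\omega_j=1$ and $\mathbb E\omega_j^2\le4C$, so $\mathbb E|\bar\omega-1|\le\sqrt{4C/N}$. Put $u=\omega/(N\bar\omega)$ if $\bar\omega\ge1/2$, and $u=U$ otherwise. In both cases,

$$u\in K,\qquad\|u-\omega/N\|_1\le3|\bar\omega-1|.$$

We compare the three terms of $\mathbb EJ^N(u,\hat v)$ with those of $J(p,\bar q)$.

*The payoff.* The variables $\xi_k=\frac1N\sum_j\omega_jg^*(a_j,b_k)-g^*(p,b_k)$ satisfy $\mathbb E\xi_k^2\le4C/N$. Since $\hat v_k\le8C/N$,

$$\mathbb E\sum_k\hat v_k|\xi_k|\le\Big(\mathbb E\sum_k\hat v_k\xi_k^2\Big)^{1/2}\le\sqrt{32C^2/N}.$$

Thus $\mathbb E\sum_{j,k}u_j\hat v_kg^*(a_j,b_k)\ge g^*(p,\bar q)-O(C/\sqrt N)$.

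*Player 1's KL cost.* We have

$$\bar\omega\,\mathrm{KL}(u\|U)\le\frac1N\sum_j\omega_j\log\omega_j-\bar\omega\log\bar\omega.$$

This is an equality when $\bar\omega\ge1/2$. Otherwise the left side is zero and the right side is nonnegative. By Jensen's inequality, the right side has mean at most $\mathrm{KL}(p\|p^0)$. Since $\mathrm{KL}(u\|U)\le\log(8C)\lesssim\sqrt C$, we conclude that

$$\mathbb E\,\mathrm{KL}(u\|U)\le\mathrm{KL}(p\|p^0)+O(C/\sqrt N).$$

*Player 2's KL cost.* A uniformly chosen $b_k$ has law $q^0$. Data processing therefore gives $\mathbb E\,\mathrm{KL}(\hat v\|U)\ge\mathrm{KL}(\bar q\|q^0)$.

Together with $N=n^2$, these bounds give $J(p,\bar q)\le\mathbb EJ^N(u,\hat v)+O(C/n)$. Building $v$ from $q$ in the same way gives $J(\bar p,q)\ge\mathbb EJ^N(\hat u,v)-O(C/n)$. By Lemma 9,

$$J^N(u,\hat v)-J^N(\hat u,v)\le\frac4n+4\eta\,\frac{(8C)^2}{N^2}\sum_{j,k}(g^*-\hat g)^2(a_j,b_k).$$

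Taking expectations completes Step 1.

**Step 2: the uncovered part of the equilibrium.** Let $\tau$ be the integrand of $\tau_C$ at $x$. Since $U\in K$, the KL costs of $\hat u$ and $\hat v$ are at most $2+1/n$. By data processing, the same holds for $\bar p$ and $\bar q$. Hence $\mathrm{gap}_x\le8$, which is at most $32\tau$ if $\tau>1/4$.

Now suppose $\tau\le1/4$, and let $\gamma$ be the local gap of $(\bar p,\bar q)$. Given $p\le2p^*$, let $\tilde p$ be $p$ conditioned on $\{p^*\le Cp^0\}$. The removed mass $s$ is at most $2\tau\le1/2$. Therefore

$$\tilde p\le4p^*,\qquad\tilde p\le4Cp^0,\qquad\|p-\tilde p\|_1\le4\tau.$$

Use $y\log(y/z)\ge y-z$ on the removed set, and $(1-s)\log(1-s)\ge-s$ on its complement. This gives

$$\mathrm{KL}(p\|p^*)\ge(1-s)\mathrm{KL}(\tilde p\|p^*)-\tau.$$

So $\mathrm{KL}(\tilde p\|p^*)-\mathrm{KL}(p\|p^*)\le s\log4+\tau\le4\tau$. By (2) and Lemma 7,

$$J(p,\bar q)-J(\tilde p,\bar q)\le4\tau\sqrt{2\eta\gamma}+4\tau/\eta.$$

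Treat player 2 in the same way and apply Step 1. We obtain $\gamma\le\beta_x+8\tau\sqrt{2\eta\gamma}+8\tau/\eta$, and hence

$$\gamma\lesssim\beta_x+\eta\tau^2+\tau/\eta.$$

For $\eta\ge2$, both $\Psi(\eta\tau^2)$ and $\Psi(\tau/\eta)$ are $O(\eta\tau)$. Lemma 7 now gives $\mathrm{gap}_x\lesssim\Psi(\beta_x)+\eta\tau$.

By Lemma 10, $\mathbb E_x\beta_x\lesssim\eta C^2L/n$. Average over $x$, using concavity of $\Psi$ and $\mathrm{Gap}\le8$. ∎

## 7. Proof of Proposition 4

Use uniform references and noiseless payoffs. In each setting we give two games, indexed by $\sigma=\pm1$, whose payoffs do not depend on $\eta$. They have two properties:

* They differ only on a set of logging probability at most $2e^{-0.3\eta}$.
* They have no common *unregularized* equilibrium.

By compactness, the two unregularized gaps of any profile sum to at least a positive constant. Regularization changes each gap by $O(1/\eta)$. For large $\eta$ and $n\le e^{\eta/4}$, the two data laws are within total variation $1/2$. The proposition follows.

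**(a)** Let $g_\sigma(a,b)=\sigma(a-b)$ for $a,b\in\{0,1\}$. Both players have the same strictly dominant action, and it changes with $\sigma$. The regularized equilibrium gives the other action probability at most $e^{-\eta}$.

Log each off-diagonal pair with probability $e^{-\eta}$, and split the remaining mass equally on the diagonal. Then $p^*\times q^*\le3\mu$.

**(b)** Both players receive $ab/2$ for $a,b\in\{\pm1\}$. Player 1 has a third action $\diamond$, which gives both players $\mathbf 1\{b=-\sigma\}$.

On the set $\{p(\sigma)\ge0.9,\ q(\sigma)\ge0.9\}$, action $\sigma$ beats every alternative by at least $0.3$ for each player. For large $\eta$, the regularized best-response map preserves this set. Brouwer's theorem gives an equilibrium with $p(\diamond)\le e^{-0.3\eta}$. Log $\diamond$ with probability $e^{-0.3\eta}$ and the signs uniformly. Then $\mathrm{EC}(3)$ holds.

Suppose $(p,q)$ were a common unregularized equilibrium. Choose $\sigma$ with $q(-\sigma)\ge1/2$. In that game $\diamond$ is the unique best reply, so $p=\delta_\diamond$. But player 2's unique best reply to $\diamond$ differs between the two games, a contradiction.

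**(c)** The minimizer either stops, with payoff 0, or continues. After continuation, the maximizer chooses $a=\pm1$. The payoff is $1/2$ if $a=\sigma$ and $-1$ otherwise.

The regularized continuation value is at least $1/2-\eta^{-1}\log2$, so the equilibrium continues with probability at most $2e^{-\eta/2}$. Log continuation with probability $e^{-\eta/2}$, and log $a$ uniformly. Each player's density ratio is then at most 2.

The unregularized value is 0, and an optimal maximizer must choose $\sigma$ with probability at least $2/3$. No strategy does this for both signs. ∎

## 8. Proof of Theorem 5

At a fixed context, let $\mathrm{reg}_{i,g}(\pi)$ be player $i$'s best regularized improvement over $\pi$ when its payoff is $g$.

Suppose $\pi_i$ is the regularized best response to $\pi_{-i}$ for another payoff $g'$. Put $z=\max_a|(g-g')(a,\pi_{-i})|$. By (1) and Lemma 8(i),

$$\mathrm{reg}_{i,g}(\pi)=\max_p\big\{(g-g')(p-\pi_i,\pi_{-i})-\eta^{-1}\mathrm{KL}(p\|\pi_i)\big\}\le\min\{\eta z^2,\,2z\}.\tag{6}$$

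**Part (a), upper bound.** Build a set $\mathcal V_i$ for each player as in Lemma 10, with confidence parameter $\delta/m$. At each context, output a product profile

$$\hat\pi\in\arg\min_\pi\sum_i\max_{g\in\mathcal V_i}\mathrm{reg}_{i,g}(\pi).$$

Since $g_i^*\in\mathcal V_i$, the true gap of $\hat\pi$ is at most the minimized objective. That is at most the objective at $\pi^*$, which by (6) is at most $\sum_i\min\{\eta z_i^2,2z_i\}$, where

$$z_i^2=\max_{g\in\mathcal V_i}\max_a\mathbb E_{\pi^*_{-i}}(g-g_i^*)^2(a,\cdot).$$

A maximizing action at each context defines a unilateral deviation. Hence

$$\mathbb E_xz_i^2\le C_{\rm uni}\max_{g\in\mathcal V_i}\|g-g_i^*\|_\mu^2\lesssim t.$$

Averaging over $x$ proves the bound.

**Part (a), optimality.** Take one context, and give every player except the first a single action. The first has actions $\{-1,0,1\}$ and a uniform reference. Its payoff is $g_\sigma(a)=\sigma\epsilon a$, where $\sigma=\pm1$ and $\epsilon^2=C/(4n)$. Log each nonzero action with probability $1/(2C)$, with standard Gaussian noise.

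Then $C_{\rm uni}=C$, and the two data laws have KL divergence $1/2$. The two gaps of any policy sum to at least

$$\frac2\eta\log\frac{1+2\cosh(\eta\epsilon)}3\gtrsim\min\{\eta\epsilon^2,\epsilon\}.$$

So one of the two expected gaps is $\gtrsim\min\{\eta C/n,\sqrt{C/n}\}$.

**Part (b), upper bound.** Let $(\hat p,\hat q)$ be the plug-in output and $f=g^*-\hat g$. Put

$$w=\max\{\max_a\mathbb E_{q^*}f^2(a,\cdot),\ \max_b\mathbb E_{p^*}f^2(\cdot,b)\},\qquad D=\mathrm{KL}(\hat p\|p^*)+\mathrm{KL}(\hat q\|q^*).$$

We begin with a KL form of the stability argument of [1]. Since $J_{\hat g}(p^*,\hat q)\le J_{\hat g}(\hat p,q^*)$, identity (2) and Pinsker's inequality give

$$D/\eta=J(p^*,\hat q)-J(\hat p,q^*)\le f(p^*,\hat q-q^*)-f(\hat p-p^*,q^*)\le2\sqrt{wD}.$$

Thus $D\le4\eta^2w$. Lemma 8(ii), applied to $\phi=|f(a,\cdot)|/2$, gives

$$z:=\max_a|f(a,\hat q)|\le2\sqrt w+24D\le2\sqrt w+96\eta^2w.$$

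By (6), player 1's improvement is at most $\min\{\eta z^2,2z\}\lesssim(\eta+\eta^2)w$. The same holds for player 2. Finally, $\mathbb E_xw\le2C_{\rm uni}\|f\|_\mu^2\lesssim C_{\rm uni}L/n$.

**Part (b), lower bound.** Put $\epsilon=2\eta^{-1}\log\eta$ and $\alpha=1/(4n\epsilon^2)\le1$. On a context of probability $\alpha$, let

$$g^*=\begin{pmatrix}0&1/2\\-\epsilon&-1\end{pmatrix},\qquad g'=\begin{pmatrix}0&1/2\\ \epsilon&1\end{pmatrix}.$$

Both functions vanish on the other context. Use uniform references, uniform $\mu_1$, $\mu_2(2)=\epsilon^2$ and standard Gaussian noise. For $f=g^*-g'$, we have $2\alpha\epsilon^2\le\|f\|_\mu^2\le4\alpha\epsilon^2$.

Under $g^*$, row 1 dominates by at least $\epsilon$, so $p^*(2)\le\eta^{-2}$. It follows that $q^*(2)\le e^{-\eta/4}\le\epsilon^2$. Every unilateral deviation therefore has $\mathbb Ef^2\le8\alpha\epsilon^2$, which gives $C_{\rm uni}\le4$.

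Under $g'$, row 2 dominates by at least $\epsilon$, so $p^{g'}(2)\ge1-\eta^{-2}$. In the true game, column 2 holds this policy to $-1+O(1/\eta)$, while row 1 guarantees $-O(1/\eta)$. So selecting $g'$ gives $\mathrm{Gap}\ge\alpha/2$.

Let $T=\sum_jf^2(x_j,a_j,b_j)$. We have $\mathbb ET\le1$ and $\mathbb P(T=0)\le e^{-n\alpha/2}\le1/4$. Hence $0<T\le4$ with probability at least $1/2$. Given such a design, least squares selects $g'$ with probability

$$\mathbb P(\mathcal N(0,1)>\sqrt T/2)\ge\mathbb P(\mathcal N(0,1)>1).$$

The expected gap is therefore $\gtrsim\alpha\asymp\eta^2/(n\log^2\eta)$. ∎

## 9. Markov games: proof of Theorem 6

**Model.** State and action sets are finite, and the initial state is fixed. A model $M$ specifies laws $M_h(\cdot|s,\mathbf a)$ for the reward vector in $[0,1]^m$ and the next state. The true model $M^*$ lies in $\mathcal M$.

At each visited state, each player pays $\eta^{-1}$ times its KL divergence from its reference. We also allow the zero-sum convention of [4]. There $m=2$, rewards are shifted so that $r_1+r_2=1$, and each player receives the other's KL cost. The gap $\mathrm{Gap}_M(\pi)$ is the sum of the best unilateral improvements in $M$.

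The data consist of independent transitions, $n$ at each step $h$, with $(s,\mathbf a)\sim\mu_h$. Unilateral concentrability means that some Markov perfect equilibrium $\pi^*$ of $M^*$ has the following property. Under every $(\pi_i,\pi^*_{-i})$, the step-$h$ state–action law in $M^*$ is at most $C_{\rm uni}\mu_h$.

**Learner.** Put $L'=\log(|\mathcal M|/\delta)$. Let $\mathcal V$ contain the models whose log-likelihood is within $2L'$ of the maximum. Output a Markov product policy minimizing $\max_{M\in\mathcal V}\mathrm{Gap}_M(\pi)$.

**Confidence set.** For a model $M$, let

$$d_h(s,\mathbf a)=\mathrm{Hel}\big(M_h(\cdot|s,\mathbf a),M_h^*(\cdot|s,\mathbf a)\big),$$

and let $\Lambda_M$ be its likelihood ratio against $M^*$. Then $\mathbb E\sqrt{\Lambda_M}\le\exp(-\frac n2\sum_h\mathbb E_{\mu_h}d_h)$. By Markov's inequality and a union bound, with probability at least $1-\delta$ every $M$ satisfies

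$$\log\Lambda_M\le2L'-n\sum_h\mathbb E_{\mu_h}d_h.$$

So $M^*\in\mathcal V$, and $\sum_h\mathbb E_{\mu_h}d_h\le4L'/n$ for all $M\in\mathcal V$. By the definition of the learner, it suffices to bound $\mathrm{Gap}_M(\pi^*)$ for each $M\in\mathcal V$.

**A quadratic bound.** Fix such an $M$ and a player $i$. Let $V_h$ be that player's equilibrium value in $M^*$. Playing the reference policy shows that $V_h\ge0$. Also $V_h\le H-h+1$. In the zero-sum convention, this holds because the two nonnegative values sum to $H-h+1$.

Define

$$e_h(s,\mathbf a)=(\mathbb E_{M_h}-\mathbb E_{M_h^*})\big[r_i+V_{h+1}(s')\,\big|\,s,\mathbf a\big].$$

Then $|e_h|\le H\sqrt{d_h}$. So the sum $Z=\sum_he_h$ along a trajectory satisfies $Z^2\le H^3\sum_hd_h$.

Let $P$ and $Q$ be the trajectory laws in $M$ of $(\pi_i,\pi^*_{-i})$ and $\pi^*$. By (1), under $P$, the conditional mean of the step-$h$ regularized reward plus $V_{h+1}(s')$ is

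$$V_h(s)+\mathbb E[e_h\mid s]-\eta^{-1}\mathrm{KL}\big(\pi_{i,h}(\cdot|s)\,\|\,\pi^*_{i,h}(\cdot|s)\big).$$

Sum over $h$ and use the chain rule for KL divergence. The gain from deviating to $\pi_i$ in $M$ is exactly

$$\mathbb E_PZ-\mathbb E_QZ-\eta^{-1}\mathrm{KL}(P\|Q).$$

Trajectory identities of this kind are standard for one player; see [12]. By Lemma 8(i), the gain is at most

$$\frac{\eta H^3}2\Big(\mathbb E_P\sum_hd_h+\mathbb E_Q\sum_hd_h\Big).\tag{7}$$

**Returning to the true dynamics.** Fix a policy and a trajectory function $\phi\in[0,1]$. Consider the successive conditional expectations of $\phi$ under $M$. Apply Lemma 8(ii) at each transition, and Jensen's inequality for $\Phi$ at each action draw. Since $s\le\Phi(s)\le2s$ on $[0,1]$, this gives

$$\mathbb E_M\phi\le2\,\mathbb E_{M^*}\phi+12\,\mathbb E_{M^*}\sum_hd_h.$$

This inequality is a variant of Hellinger subadditivity [13]. Take $\phi=\sum_hd_h/(2H)$. For every unilateral deviation from $\pi^*$, including $\pi^*$ itself,

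$$\mathbb E_M\sum_hd_h\le26H\,\mathbb E_{M^*}\sum_hd_h\le104\,HC_{\rm uni}L'/n.$$

Substituting in (7) and summing over the players gives

$$\mathrm{Gap}_M(\pi^*)\le104\,m\eta H^4C_{\rm uni}L'/n.\qquad∎$$
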